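\documentclass[11pt,a4paper]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\W}{\mathcal{W}_1}

\begin{document}

\title[Linear statistics of the C$\beta$E and a maximum principle]{Linear statistics of the circular $\beta$-ensemble, the loop equation, and a maximum principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of Webb's bound on the Wasserstein-1 distance between the first $d$ power sums of the circular $\beta$-ensemble and independent complex Gaussians. The ensemble enters through a single integration by parts formula. Applied along a Gaussian interpolation, this formula reduces the problem to the second moments of the power sums. Applied to the largest member of a finite family of mixed moments, it bounds those second moments as well. In particular, no Jack polynomials are needed.
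\end{abstract}

\maketitle

\section{Introduction}

This note gives an elementary proof of a quantitative central limit theorem for the circular $\beta$-ensemble (C$\beta$E). Let $e^{ix_1},\dots,e^{ix_n}$ be the points of the ensemble and let $Z_1,Z_2,\dots$ be independent standard complex Gaussians. The theorem compares
\begin{equation}\label{eq:TG}
T_d=\Bigg(\sum_{j=1}^n e^{ikx_j}\Bigg)_{k=1}^d
\qquad\text{with}\qquad
G_d=\Bigg(\sqrt{\frac{2k}{\beta}}\,Z_k\Bigg)_{k=1}^d .
\end{equation}
Webb \cite{webb} showed that the Wasserstein-1 distance between these vectors is $\mathcal{O}(d^{7/2}/n)$ when $d=o(n^{2/7})$.

\medskip

We shall obtain the bound $\mathcal{O}(d^{5/2}/n)$ for all $d$ up to a constant multiple of $n$, by using the loop equation of the ensemble twice. The first use is a form of Stein's method, and bounds the distance in terms of second moments of power sums. The second use estimates these moments. There is a finite family of mixed moments, containing the ones we need, on which the loop equation closes. The equation bounds each member of the family by half of the largest member plus an explicit term, and so it bounds the largest member.

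\medskip

Our motivation is that the existing proofs rest on much heavier tools. Following the work of Fulman \cite{fulman} and of D\"obler and Stolz \cite{ds} on compact groups, Webb builds exchangeable pairs from circular Dyson Brownian motion and applies a normal approximation theorem from \cite{ds,meckes}. The resulting errors involve second and fourth moments, which are controlled by the estimates that Jiang and Matsumoto \cite{jm} derived from the theory of Jack polynomials. The most direct earlier route that we know of is that of Johansson and Lambert \cite[Theorem 1.5 and Remark 1.1]{jl}, with details for general $\beta$ in the appendix of \cite{as}. It replaces the exchangeable pairs by a theorem of Lambert, Ledoux and Webb \cite{llw} and gives the rate $d^2/n$, even in the Wasserstein-2 distance, but it still depends on \cite{jm}. For fixed $d$, the convergence in law goes back to \cite{johansson88}, and Li \cite{li} has recently reproved it using orthogonal polynomials on the unit circle. Lambert \cite{lambert} estimates Laplace transforms of linear statistics by combining the loop equation with rigidity estimates.

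\medskip

What we offer is thus a simpler proof, and not a better rate. Several of its ingredients are well known. Loop equations have been a standard tool since \cite{johansson98}, and for the C$\beta$E they can be found in \cite{wf,lambert}. Pastur and Vasilchuk \cite{pv} used integration by parts to compute moments of traces on the classical groups. Our interpolation is the Gaussian rotation of Maurey and Pisier \cite{pisier}, and our use of it is an elementary counterpart of the arguments in \cite{lnp,llw}. The step which we have not seen before is Lemma \ref{le:moments}, which replaces \cite{jm}. It is related in spirit to the contraction arguments for uniqueness of solutions of Schwinger--Dyson equations, as in \cite{cgm,chatterjee}. No result from these papers is used below.

\medskip

The note is organized as follows. Section \ref{sec:main} contains the definitions and the theorem. Section \ref{sec:stein} sets up the interpolation and the loop equation, Section \ref{sec:moments} gives the moment estimate, and Section \ref{sec:proof} combines them. In Section \ref{sec:better}, which is not needed for the theorem, a third use of the loop equation improves the bound to $\mathcal{O}(d^2/n)$.

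\section{The ensemble, the distance, and the main result}\label{sec:main}

We first fix our conventions. Throughout, $\beta>0$ is fixed, $\alpha=2/\beta$, and $\T=\R/2\pi\Z$. The symbol $C_\beta$ stands for a constant which depends only on $\beta$ and may change from line to line. A standard complex Gaussian has density $\pi^{-1}e^{-|w|^2}$, and $|\cdot|$ is the Euclidean norm on $\C^d$.

\begin{definition}
The $n$-dimensional C$\beta$E is the probability measure on $\T^n$ with density proportional to
\[
\rho(x)=\prod_{j<m}|z_j-z_m|^\beta,\qquad\text{where } z_j=e^{ix_j}.
\]
Its power sums are $p_k=\sum_{j=1}^n z_j^k$, for $k\in\Z$.
\end{definition}

Thus $p_0=n$, $p_{-k}=\overline{p_k}$, and $T_d=(p_1,\dots,p_d)$. In \cite{webb} the angles are put in increasing order, which does not affect the law of $T_d$.

\begin{definition}
For integrable random vectors $X,Y$ in $\C^d$, the Wasserstein-1 distance between their laws is
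\[
\W(X,Y)=\sup_f\,|\E f(X)-\E f(Y)|,
\]
where $f$ ranges over the $1$-Lipschitz functions from $\C^d$ to $\R$.
\end{definition}

By Kantorovich--Rubinstein duality, this agrees with the definition through couplings. Here is the result we shall prove.

\begin{theorem}\label{th:main}
Let $\beta>0$ and let $T_d$ and $G_d$ be as in \eqref{eq:TG}. For all positive integers $n$ and $d$ with $8(1+\alpha)d\leq n$,
\[
\W(T_d,G_d)\leq C_\beta\,\frac{d^{5/2}}{n}.
\]
In particular, if $d=o(n^{2/7})$, then $\W(T_d,G_d)=\mathcal{O}(d^{7/2}/n)$ as $n\to\infty$.
\end{theorem}

The last sentence is the main theorem of \cite{webb}. It follows from the displayed bound because $d=o(n^{2/7})$ implies $8(1+\alpha)d\leq n$ for all large $n$.

\section{Stein's method and the loop equation}\label{sec:stein}

This section contains two short lemmas. The first is a general way of bounding $\W$. The second records the only property of the C$\beta$E that we use.

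\subsection{Stein's method by interpolation}

By a \emph{test function} we mean a function $h:\C^d\to\C$ which is smooth in the real sense and is bounded together with its first derivatives. We write $h_l=\partial h/\partial w_l$ and $h_{\bar l}=\partial h/\partial\overline{w_l}$ for its Wirtinger derivatives.

\begin{lemma}\label{le:stein}
Let $X,G,A,B$ be integrable random vectors in $\C^d$, defined on one probability space, and put $Y_\theta=X\cos\theta+G\sin\theta$. Suppose that for every $\theta\in[0,\pi/2]$ and every test function $h$,
\begin{equation}\label{eq:hyp}
\E\big[(G\cos\theta-X\sin\theta)\,h(Y_\theta)\big]=\E\big[(A\sin\theta-B\cos\theta)\,h(Y_\theta)\big].
\end{equation}
Then $\W(X,G)\leq \E|A|+\E|B|$.
\end{lemma}

\begin{proof}
Let $f:\C^d\to\R$ be $1$-Lipschitz. By mollifying, we may assume that $f$ is smooth with bounded second derivatives, so that each $f_k$ is a test function. The derivative of $f$ at $w$ in the direction $v$ is $f'(w)v=2\,\mathrm{Re}\sum_k v_kf_k(w)$, and $|f'(w)v|\leq|v|$. Using the $k$th coordinate of \eqref{eq:hyp} with $h=f_k$, for each $k$, we get
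\[
\frac{d}{d\theta}\E f(Y_\theta)=\E\big[f'(Y_\theta)(G\cos\theta-X\sin\theta)\big]=\E\big[f'(Y_\theta)(A\sin\theta-B\cos\theta)\big].
\]
The right side is at most $\E|A|\sin\theta+\E|B|\cos\theta$ in absolute value. Now integrate over $[0,\pi/2]$, noting that $Y_0=X$ and $Y_{\pi/2}=G$.
\end{proof}

\subsection{The loop equation}

For $k\geq1$ define
\[
Q_k=\sum_{l=1}^{k-1}p_lp_{k-l},\qquad R_k=(\alpha-1)kp_k+Q_k,\qquad D_k=-i\sum_{j=1}^n z_j^k\,\partial_{x_j}.
\]
The operator $D_k$ obeys the product and chain rules, and
\begin{equation}\label{eq:D}
D_kp_l=l\,p_{k+l}\qquad\text{for all } l\in\Z.
\end{equation}

\begin{lemma}\label{le:loop}
For every $k\geq1$ and every $C^1$ function $F:\T^n\to\C$,
\begin{equation}\label{eq:loop}
\E\big[(np_k+R_k)F\big]=-\alpha\,\E[D_kF].
\end{equation}
\end{lemma}

\begin{proof}
Since $|t|^{\beta-1}$ is locally integrable for every $\beta>0$, the function $\rho$ is absolutely continuous in each variable and its partial derivatives are integrable. By periodicity, $-i\sum_j\partial_{x_j}(z_j^kF\rho)$ therefore has integral zero over $\T^n$. Almost everywhere,
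\[
-i\,\partial_{x_j}\log\rho=-\frac{i\beta}{2}\sum_{m:\,m\neq j}\cot\frac{x_j-x_m}{2}=\frac1\alpha\sum_{m:\,m\neq j}\frac{z_j+z_m}{z_j-z_m}.
\]
Multiplying the last sum by $z_j^k$, summing over $j$, and symmetrizing in $j$ and $m$ gives
\begin{align*}
\frac12\sum_{j\neq m}(z_j+z_m)\frac{z_j^k-z_m^k}{z_j-z_m}
&=\sum_{j\neq m}\Bigg(\frac{z_j^k+z_m^k}{2}+\sum_{l=1}^{k-1}z_j^lz_m^{k-l}\Bigg)\\
&=(n-1)p_k+Q_k-(k-1)p_k.
\end{align*}
Hence $\E\big[kp_kF+D_kF+\alpha^{-1}((n-k)p_k+Q_k)F\big]=0$, which is \eqref{eq:loop}.
\end{proof}

\begin{remark}
The same algebra appears in \cite{webb}, where it shows that the generator of circular Dyson Brownian motion maps $p_k$ to $-\frac{k}{\alpha}(np_k+R_k)$.
\end{remark}

\section{A maximum principle for moments of power sums}\label{sec:moments}

We need only one moment estimate, and it comes directly from Lemma \ref{le:loop}.

\begin{lemma}\label{le:moments}
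If $K\geq1$ is an integer with $4(1+\alpha)K\leq n$, then $\E|p_K|^2\leq2\alpha K$.
\end{lemma}

\begin{proof}
Call a product
\[
P=p_{k_1}\cdots p_{k_r}\,p_{-m}
\]
\emph{balanced} if $r\geq1$, all $k_i\geq1$, and $k_1+\dots+k_r=m\leq K$. There are finitely many balanced products, and $|p_K|^2$ is one of them. Let $M$ be the largest value of $|\E P|$ among them.

Given a balanced $P$, put $k=k_1$ and $F=p_{k_2}\cdots p_{k_r}p_{-m}$. By \eqref{eq:loop},
\[
n\,\E P=-\E[R_kF]-\alpha\,\E[D_kF].
\]
Here $R_kF$ is $(\alpha-1)kP$ plus $k-1$ balanced products, so $|\E[R_kF]|\leq(\alpha+2)kM$. For the other term there are two cases.
\begin{itemize}
\item If $r=1$, then $k=m$ and $D_kF=-mp_0=-mn$ by \eqref{eq:D}.
\item If $r\geq2$, then by \eqref{eq:D} the operator $D_k$ either replaces one factor $p_{k_i}$ of $F$ by $k_i\,p_{k+k_i}$, or replaces $p_{-m}$ by $-m\,p_{-(m-k)}$. Each resulting product is balanced. The coefficients have absolute values adding up to $(m-k)+m$, so $|\E[D_kF]|\leq(2m-k)M$.
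\end{itemize}
Since $(\alpha+2)k+\alpha(2m-k)=2k+2\alpha m\leq2(1+\alpha)K$, in both cases
\begin{equation}\label{eq:max}
|\E P|\leq\frac{2(1+\alpha)K}{n}\,M+\alpha K\,\mathbf{1}_{\{r=1\}}.
\end{equation}
Taking the maximum over $P$ gives $M\leq\frac12M+\alpha K$, that is, $M\leq2\alpha K$.
\end{proof}

\section{Proof of Theorem \ref{th:main}}\label{sec:proof}

We verify the hypothesis of Lemma \ref{le:stein} and then estimate the two error terms. Take $G_d=(g_1,\dots,g_d)$ independent of $x$. Let $R=(R_k)_{k=1}^d$ and $S=(S_k)_{k=1}^d$, where
\[
S_k=\sum_{1\leq l\leq d,\ l\neq k}p_{k-l}\,g_l-\sum_{l=1}^dp_{k+l}\,\overline{g_l}.
\]

\subsection{The identity along the interpolation}

Fix $\theta$, a test function $h$, and $1\leq k\leq d$, and write $Y=T_d\cos\theta+G_d\sin\theta$. With $G_d$ held fixed, the chain rule and \eqref{eq:D} give
\[
D_k[h(Y)]=\cos\theta\sum_{l=1}^dl\,\big(p_{k+l}\,h_l(Y)-p_{k-l}\,h_{\bar l}(Y)\big).
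\]
With $x$ held fixed, we integrate by parts against the density of $g_l$, which is proportional to $e^{-|w|^2/(\alpha l)}$. This gives
\begin{align*}
\E[\,\overline{g_l}\,h(Y)\mid x]&=\alpha l\sin\theta\;\E[h_l(Y)\mid x],\\
\E[\,g_l\,h(Y)\mid x]&=\alpha l\sin\theta\;\E[h_{\bar l}(Y)\mid x].
\end{align*}
Apply \eqref{eq:loop} to $F=h(Y)$ conditionally on $G_d$, multiply by $\sin\theta$, and insert these formulas:
\begin{align*}
\sin\theta\;\E\big[(np_k+R_k)h(Y)\big]
&=\cos\theta\;\E\Bigg[\sum_{l=1}^d\big(p_{k-l}\,g_l-p_{k+l}\,\overline{g_l}\big)h(Y)\Bigg]\\
&=\cos\theta\;\E\big[(ng_k+S_k)h(Y)\big].
\end{align*}
In the last step we separated the term $p_0g_k=ng_k$. After rearranging, this is the $k$th coordinate of \eqref{eq:hyp} with $X=T_d$, $G=G_d$, $A=R/n$ and $B=S/n$. Lemma \ref{le:stein} therefore yields
\begin{equation}\label{eq:W}
\W(T_d,G_d)\leq\frac{\E|R|+\E|S|}{n}.
\end{equation}

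\subsection{The error terms}

As $8(1+\alpha)d\leq n$, Lemma \ref{le:moments} shows that $\E|p_m|^2\leq2\alpha|m|$ for $1\leq|m|\leq2d$. In particular, $\E|T_d|^2\leq2\alpha d^2$.

For $k\leq d$, the Cauchy--Schwarz inequality gives $|Q_k|\leq|T_d|^2$. Hence, with $Q=(Q_k)_{k=1}^d$,
\begin{equation}\label{eq:R}
\E|R|\leq|\alpha-1|\,d\,\E|T_d|+\E|Q|\leq C_\beta d^2+\sqrt d\,\E|T_d|^2\leq C_\beta d^{5/2}.
\end{equation}

The $2d$ variables $g_l,\overline{g_l}$ are orthogonal in $L^2$, are independent of $x$, and have second absolute moments at most $\alpha d$. Each of their coefficients in $S_k$ is either zero or $\pm p_m$ with $1\leq|m|\leq2d$. So $\E|S_k|^2\leq2d\cdot\alpha d\cdot4\alpha d$, and
\begin{equation}\label{eq:S}
\E|S|\leq\Bigg(\sum_{k=1}^d\E|S_k|^2\Bigg)^{1/2}\leq\sqrt8\,\alpha d^2.
\end{equation}
Substituting \eqref{eq:R} and \eqref{eq:S} into \eqref{eq:W} proves Theorem \ref{th:main}. \qed

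\section{The rate $d^2/n$}\label{sec:better}

The exponent $5/2$ comes only from the crude bound $|Q_k|\leq|T_d|^2$. We close by showing that the loop equation also gives a better bound on $Q_k$. This recovers, for the Wasserstein-1 distance, the rate of \cite{jl,as}.

\begin{theorem}\label{th:better}
If $8(1+\alpha)d\leq n$, then $\W(T_d,G_d)\leq C_\beta\,d^2/n$.
\end{theorem}

\begin{proof}
Let $1\leq k\leq d$. By \eqref{eq:D}, $D_k\overline{Q_k}=-2\sum_{l=1}^{k-1}(k-l)|p_l|^2$. Taking $F=\overline{Q_k}$ in \eqref{eq:loop}, we obtain
\[
\E|Q_k|^2=2\alpha\sum_{l=1}^{k-1}(k-l)\,\E|p_l|^2-\big(n+(\alpha-1)k\big)\,\E\big[p_k\overline{Q_k}\big].
\]
The first term on the right is at most $C_\beta k^3$ by Lemma \ref{le:moments}. The conjugate of $p_k\overline{Q_k}$ is a sum of $k-1$ balanced products with $r=2$. By \eqref{eq:max} with $K=k$ and $M\leq2\alpha k$, each of these has expectation at most $C_\beta k^2/n$ in absolute value. Since $|n+(\alpha-1)k|\leq2n$, it follows that $\E|Q_k|^2\leq C_\beta k^3$.

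Summing over $k$ gives $\E|Q|\leq C_\beta d^2$. The first inequality in \eqref{eq:R} now gives $\E|R|\leq C_\beta d^2$, and we conclude by \eqref{eq:W} and \eqref{eq:S}.
\end{proof}

\end{document}
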